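# Umklapp thresholds and the lifetime of the Rayleigh-Jeans plateau in a nonlinear disordered Floquet system

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations show that a kicked Gross-Pitaevskii lattice with a narrow Floquet band lingers in a Rayleigh-Jeans state before it heats. We prove that this state is long-lived at fixed drive frequency and finite density, uniformly in the system size and the disorder realization. Its lifetime is governed by a sequence of thresholds. If the kick and disorder strengths satisfy $K+W<\pi/n$, the Rayleigh-Jeans distribution survives for at least $g^{-2n/3+o(1)}$ periods as the interaction $g$ tends to zero. The energy absorbed per site in $t$ periods is at most $t^2g^{2n}$, up to logarithms. The power $g^{2n}$ is optimal: for every $n\ge2$, the clean lattice absorbs at least $c\,t\,g^{2n}$ at suitable kick strengths.

*Introduction.—* A driven many-body system can hold a nontrivial state only as long as it absorbs little energy. For spin systems, quantum [1,2] or classical [3], absorption is known rigorously to be exponentially slow when the drive frequency far exceeds all local energies. Nonlinear waves fall outside these theorems, because their local interaction energy is unbounded.

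Haldar *et al.* [4] found a prethermal regime for such waves in a nonlinear kicked rotor whose bandwidth is comparable to the drive frequency. They argued from a kinetic equation that four-wave Umklapp collisions close when $K+W<\pi/2$. They then observed numerically a Rayleigh-Jeans (RJ) plateau whose duration varies exponentially with $K$. Their kinetic equation does not describe the heating that ends this plateau. Later work treated the superfluid regime of the model within Bogoliubov theory [5,6], and attributed slow heating in a photonic lattice to six-wave Umklapp processes [7]. To our knowledge, no lifetime bound has been proved at finite density in the thermodynamic limit.

The closest rigorous results come from two other fields. Faou and Grébert [8] built modified energies for split-step integrators under the same type of spectral condition that we use. They assume that the trajectory stays bounded, whereas a large thermal sample always contains strongly occupied sites. Such rare sites can resonate with a drive and dominate its heating [9,10]. Carati and Maiocchi [11] obtained adiabatic invariants in the thermodynamic limit, using an exactly invariant Gibbs measure. Here no such measure is available at finite temperature.

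In this Letter, we prove that the RJ plateau of [4] is long-lived, with no assumption on the trajectory. The condition $K+W<\pi/2$ turns out to be the first of a sequence, and each further threshold raises the power of $g$ that controls heating. We also prove that this power is attained. Complete proofs are in the Supplementary Material (SM).

*Model.—* The field $\psi_p$ lives on a ring of $N$ momentum sites. It is that of [4] multiplied by $\sqrt N$, so the conserved mass $M=\|\psi\|^2$ is of order $N$. One period is the map

$$F(\psi)=U\mathcal N(\psi),\qquad \mathcal N(\psi)_p=e^{-ig|\psi_p|^2}\psi_p,\qquad U=e^{iK\cos\theta}e^{-i\alpha}. \tag{1}$$

Here $(\cos\theta\,\psi)_p=(\psi_{p+1}+\psi_{p-1})/2$ and $K>0$. The phases $\alpha_p\in[-W,W]$ are arbitrary. We assume that

$$E_D\equiv K+W<\pi/n\quad\text{for an integer } n\ge2. \tag{2}$$

Then $U=e^{-ih}$, where $h$ has its spectrum in $[-E_D,E_D]$. The total quasi-energy is $H_0=\langle\psi,h\psi\rangle$.

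Fix $T=1/\beta>0$ and $\mu<-E_D$. The RJ ensemble is the Gaussian measure $\nu_{RJ}\propto e^{-\beta(H_0-\mu M)}$. It gives a Floquet mode of quasi-energy $\varepsilon$ the mean population $T/(\varepsilon-\mu)$.

We set $\ell=\ln(1/g)$ and write $a\lesssim b$ for $a\le C\ell^Cb$. The symbol $O(g^\infty)$ means smaller than every power of $g$. Constants, including the required smallness of $g$, never depend on $N$ or $\alpha$. We compare ensembles with the Wasserstein distance $d_2$, whose square is the smallest mean value of $\|\psi-\xi\|^2$ over all couplings of the two laws.

*Umklapp thresholds.—* A simple count suggests the role of (2). A collision with $m$ incoming and $m$ outgoing waves has an amplitude of order $g^{m-1}$, and changes $H_0$ by at most $2mE_D$. It can absorb a drive quantum $2\pi$ only if $mE_D\ge\pi$. Under (2) this requires $m\ge n+1$, so the heating amplitude should be at most of order $g^n$.

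*Prethermalization.—* Our first result makes this count rigorous over long times.

**Theorem 1.** *Assume (2) and let $\eta>0$. For small $g$ there is an effective energy $H$, with $|H-H_0|\lesssim gM$, that has the following properties. Draw $\psi(0)$ from $\nu\propto e^{-\beta(H-\mu M)}$, and let $\nu_t$ be the law of $\psi(t)=F^t\psi(0)$. For all integers $t\ge1$ with*

$$t\sqrt{\min(t,N)}\le g^{-n+\eta}, \tag{3}$$

*we have*

$$d_2(\nu_t,\nu)\lesssim\sqrt N\,t\,g^n,\qquad d_2(\nu,\nu_{RJ})\lesssim\sqrt N\,g, \tag{4}$$

$$0\le\Delta E(t)\equiv\frac1N\,\mathbb E\big[H(\psi(t))-H(\psi(0))\big]\lesssim t^2g^{2n}. \tag{5}$$

*In particular, for every operator $O$ of norm at most one,*

$$\frac1N\Big|\mathbb E\langle\psi(t),O\psi(t)\rangle-\mathrm{Tr}\Big[O\,\frac{T}{h-\mu}\Big]\Big|\lesssim g+t\,g^n. \tag{6}$$

Taking $O$ to be a projector on a window of quasi-energies or of angles shows that both distributions measured in [4] keep their RJ form. The bounds hold for each disorder realization, and hence after disorder averaging.

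Choosing the largest $n$ allowed by (2), the plateau lifetime obeys

$$\ln\tau_{boil}\ \ge\ \Big[\tfrac23\big(\lceil\pi/E_D\rceil-1\big)-o(1)\Big]\ln(1/g)\qquad(g\to0), \tag{7}$$

uniformly in $N$. This bound is exponential in the inverse bandwidth. For $E_D<\pi/4$ it exceeds the kinetic equilibration time $g^{-2}$ by a power of $1/g$. For $E_D=1.4$, the value used in [4], it gives $g^{-4/3}$, which exceeds the nonlinear time $g^{-1}$ but not the kinetic time. At fixed $N$, the exponent $2n/3$ improves to $n$.

The proof has three steps.

1. Following the interpolation method of [8], we remove the drive up to order $g^{n-1}$. We then build an auxiliary map that nearly conserves $H$ for every configuration. It equals $F$ when no site is *hot*, that is, when $|\psi_p|\le c_0\ell$ everywhere, for a constant $c_0$.
2. We show that hot sites remain very rare. Only the part of the residual drive inside the light cone of a site can change the probability that this site is hot. Integration by parts in $\nu$, the classical KMS identity [12], bounds this part by $g^n$ times the square root of the width of the cone. This is the origin of (3).
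3. A propagation bound of Lieb-Robinson type [13] shows that the true trajectory follows the auxiliary one. A relative entropy estimate, in the spirit of [14], then gives (4) and (5).

The construction also constrains every initial state with $M=N$, including the plane wave of [4]. If $\rho_{hot}(s)$ is the fraction of the mass on hot sites at time $s$, then

$$\frac1N\big|H_0(\psi(t))-H_0(\psi(0))\big|\lesssim g+t\,g^n+\sum_{s<t}\rho_{hot}(s)^{1/2}. \tag{8}$$

Any faster heating must therefore proceed through hot sites.

*Heating.—* The power of $g$ in (5) would not be sharp if the first allowed collision had a vanishing amplitude. We rule this out in the clean lattice. Put $m=n+1$, and define $K_m=\pi/m$ for even $m$ and $K_m=\pi/[m\cos(\pi/2m)]$ for odd $m$. The cosine reflects conservation of wave number. In both cases $K_m<\pi/n$.

**Theorem 2.** *Let $W=0$. For almost every $K\in(K_m,\pi/n)$, and for every such $K$ if $n=2$, there are $c,t_0>0$ such that*

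$$\Delta E(t)\ge c\,t\,g^{2n}\qquad\text{for all } t\ge t_0,\quad g\le g_0(t),\quad N\ge N_0(t). \tag{9}$$

Since $g_0$ does not depend on $N$, this proves heating in the thermodynamic limit. For $2\pi/(3\sqrt3)<K<\pi/2$, four-wave Umklapp collisions are forbidden, yet energy is absorbed at order $g^4$. At such a fixed bandwidth, the suppression of heating is thus algebraic in $g$. The main step is to show that a sum of tree diagrams with $2m$ legs does not vanish. We generate the diagrams by a formal solution of the map, as in field theory [15], and sum them exactly in a limit of complex wave numbers.

*Conclusion.—* We have proved that the RJ plateau of the nonlinear kicked rotor is long-lived in arbitrarily large systems, and identified the power of the interaction that controls its heating.

Several questions remain open. We prove that the plateau persists, but not that a plane wave relaxes to it, and we do not treat the condensed regime $\mu=-E_D$. Our results are asymptotic in $g$, with constants that we have not evaluated. Extrapolating (9) to long times suggests $\tau_{boil}\sim g^{-2n}$ in the clean lattice, but this is a conjecture. With disorder, localization may slow heating further at very small $g$, as it slows transport in undriven chains [16].

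---

# Supplementary Material

A real function $P$ generates the flow $\Phi_P^\tau$ of $i\dot\psi=\partial P/\partial\bar\psi$. Its vector field is $X_P$, and $\{A,P\}$ is the derivative of $A$ along $X_P$. All our generators are invariant under a global phase, so their flows conserve $M$ as well as volume. The symbol $\partial_p$ denotes a derivative in either real component of $\psi_p$.

## I. Effective energy and auxiliary dynamics

**Locality of the band.** The two factors of $U$ turn any unit vector of $\mathbb C^N=\mathbb R^{2N}$ by angles of at most $K$ and $W$. The triangle inequality for angles gives $\|h\|\le E_D$.

For a matrix $B$, let $\|B\|_\kappa$ be the largest row or column sum of $|B_{pq}|e^{\kappa|p-q|}$. This norm is submultiplicative and dominates the operator norm. Fix $E'\in(E_D,\pi/n)$.

The matrix $R=\sin h=(U^\dagger-U)/2i$ has operator norm at most $\sin E_D$, and $\|R\|_{\kappa=1}\le e^{eK}$. A weighted geometric mean of these two bounds gives

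$$|(R^j)_{pq}|\le\big[(\sin E_D)^{1-2\kappa}e^{2\kappa eK}\big]^je^{-2\kappa|p-q|}.$$

Fix $\kappa>0$ so small that the bracket is below $\sin E'$. Then $\|R^j\|_\kappa\le C\sin^jE'$. Since $h=\arcsin R$, and the powers of $\arcsin$ have nonnegative Taylor coefficients,

$$\|h^j\|_\kappa\le CE'^j\qquad(j\ge0). \tag{S1}$$

**Polynomials.** Let $\mathcal P_m$ be the space of real polynomials of degree $m$ in $\psi$ and degree $m$ in $\bar\psi$. Write their coefficients as kernels, symmetric in each group of $m$ indices, and set

$$\|P\|=\max_i\max_{p_i}\sum_{p_j:\,j\ne i}|P(p_1,\dots,p_{2m})|\,e^{\kappa\,\mathrm{diam}\{p_1,\dots,p_{2m}\}}.$$

A bracket contracts one index of each factor, so $\|\{P,P'\}\|\le2mm'\|P\|\|P'\|$. Applying a matrix $B$ to one index multiplies the norm by at most $\|B\|_\kappa$.

The operator $\mathcal L=\{\cdot,H_0\}$ is a sum of $2m$ commuting terms, each applying $\pm ih$ or its transpose to one index. By (S1) and the multinomial formula,

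$$\|\mathcal L^j\|\le C^{2m}(2mE')^j\quad\text{on }\mathcal P_m.$$

The Taylor series of $z/(e^z-1)$ has radius $2\pi$. Hence $\mathcal M=\int_0^1e^{\tau\mathcal L}d\tau$ has a bounded inverse on $\mathcal P_m$ for every $m\le n$.

**Interpolation.** Let $F_\lambda$ be the map (1) with coupling $\lambda$, and let $Q=\frac12\sum_p|\psi_p|^4$. Consider

$$Z_\lambda=H_0+\sum_{k=1}^{n-1}\lambda^kZ_k,\qquad Z_k\in\mathcal P_{k+1},$$

with time-one flow $\Gamma_\lambda$. Define $\Psi_\lambda$ by $F_\lambda=\Gamma_\lambda\circ\Psi_\lambda$, so that $\Psi_0$ is the identity. We have

$$\partial_\lambda F_\lambda=X_{Q\circ U^{-1}}\circ F_\lambda,\qquad \partial_\lambda\Gamma_\lambda=D\Gamma_\lambda\int_0^1X_{(\partial_\lambda Z_\lambda)\circ\Phi^\tau_{Z_\lambda}}\,d\tau.$$

Therefore $\Psi_\lambda$ is the flow, in the time $\lambda$, of

$$Q\circ U^{-1}\circ\Gamma_\lambda-\int_0^1(\partial_\lambda Z_\lambda)\circ\Phi^\tau_{Z_\lambda}\,d\tau=\sum_{k\ge1}\lambda^{k-1}V_k,\qquad V_k\in\mathcal P_{k+1}. \tag{S2}$$

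For $k<n$, $V_k$ equals $-k\mathcal MZ_k$ plus terms built from $Q,Z_1,\dots,Z_{k-1}$. We can thus choose the $Z_k$ successively, with bounded norms, so that $V_1=\dots=V_{n-1}=0$.

To bound the other $V_k$, expand the flows in Dyson series around $e^{-ih\tau}$. A contribution to $V_k$ contains $j\le k$ brackets, with at most $n^j$ choices of factors. Each bracket costs at most $Ck$, and time ordering gives $1/j!$. Hence

$$\|V_k\|\le C\sum_j(Ck)^j/j!\le C^k.$$

The components of $X_P$ are at most $m\|P\|\|\psi\|_\infty^{2m-1}$. If $g\|\psi\|_\infty^2$ is small and $\lambda\le g$, the series (S2) therefore converges, and all these flows increase $\|\psi\|_\infty$ by at most a constant factor.

**Cutoff.** Let $\chi$ be smooth, with values in $[0,1]$, equal to 1 on $[0,1]$ and to 0 beyond 2. Let $\sigma$ replace each $\psi_p$ by $\psi_p\chi(|\psi_p|/\ell)$. Define

$$H=H_0+\sum_{k=1}^{n-1}g^kZ_k\circ\sigma,\qquad v=\sum_{k\ge n}s^{k-1}g^kV_k\circ\sigma\quad(0\le s\le1). \tag{S3}$$

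The auxiliary map $\tilde F$ is the flow of $v$ from $s=0$ to $s=1$, followed by $\Phi_H^1$. The estimates above give four properties.

- **(P1)** If $c_0$ is small enough and no site is hot, the cutoff never acts, and $\tilde F\psi=F\psi$.
- **(P2)** The first derivatives of $H-H_0$ are $\lesssim g$ and vanish at $\psi=0$. Its second derivatives are dominated, uniformly in $\psi$, by a matrix of $\kappa$-norm $\lesssim g$. The same holds for $v$, with $g^n$ in place of $g$.
- **(P3)** For a set $X$ of sites, let $v_X$ be the real part of the sum of those terms of $v$ whose first index lies in $X$. It obeys (P2), and $|\partial_qv_X|\lesssim g^ne^{-\kappa\,\mathrm{dist}(q,X)}$.
- **(P4)** By (P2) and Gronwall's lemma, the Jacobian of the auxiliary evolution over at most $t$ periods is dominated by a fixed matrix of $\kappa$-norm at most $e^{Ct}$.

In particular, $|H-H_0|\lesssim gM$ and $\|\nabla H\|\le C\|\psi\|$.

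## II. The prethermal ensemble

We use the following standard inequalities [17]. Let $\nu\propto e^{-\Phi}$ be a probability measure on a Euclidean space, with $\mathrm{Hess}\,\Phi\ge c>0$. Then $\nu(f-\mathbb Ef>r)\le e^{-cr^2/2}$ for every 1-Lipschitz $f$. Moreover, every probability measure $\rho$ satisfies

$$d_2(\rho,\nu)^2\le\frac2c\,S(\rho|\nu)\le\frac1{c^2}\,\mathbb E_\rho\Big\|\nabla\ln\frac{d\rho}{d\nu}\Big\|^2, \tag{S4}$$

where $S$ is the relative entropy.

Since $h-\mu\ge-E_D-\mu>0$, (P2) shows that these inequalities apply to both $\nu$ and $\nu_{RJ}$ for small $g$. Phase invariance gives $\mathbb E\psi=0$. Thus $\psi_p$, and every linear functional of unit norm, has uniform Gaussian tails. Also $\|\nabla(H-H_0)\|^2\lesssim g^2N$, so (S4) gives the second bound in (4).

For phase-invariant $w$, integration by parts gives the KMS identity

$$\mathbb E_\nu\{A,w\}=\beta\,\mathbb E_\nu\big[A\,\{H,w\}\big]. \tag{S5}$$

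It also holds for $\nu_{RJ}$, with $H_0$ in place of $H$.

## III. Rarity of hot sites

Let $\tilde\psi(t)=\tilde F^t\psi(0)$. We show that, under (3), the probability that a given site $p$ of $\tilde\psi(t)$ is hot is $O(g^\infty)$.

Parametrize the auxiliary evolution by $\tau\in[0,2t]$, with $v$ and $H$ acting alternately. Let $G$ be a smooth function of $\psi_p$, with values in $[0,1]$ and bounded gradient. Take $G=1$ if $p$ is hot and $G=0$ if $|\psi_p|<c_0\ell/2$. Let $G_\tau$ be $G$ composed with the evolution from $\tau$ to $2t$, and put $\gamma(\tau)=\mathbb E_\nu G_\tau$.

The probability we want is at most $\gamma(0)$, and $\gamma(2t)\le Ce^{-c\ell^2}$. While $H$ acts, $\gamma'=0$ by (S5). While $v$ acts, $\gamma'=-\mathbb E_\nu\{G_\tau,v\}$.

Let $X$ be the set of sites within distance $L=C(t+\ell^2)$ of $p$, so that $|X|\lesssim\min(t,N)$. If this $C$ is large, (P3) and (P4) give

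$$|\{G_\tau,v_{X^c}\}|\lesssim\sum_qe^{C't-\kappa|p-q|-\kappa\,\mathrm{dist}(q,X^c)}\lesssim e^{-\ell^2}.$$

For the near part, put $Y=\beta\{H,v_X\}$ and fix an even integer $j$. Write $\|\cdot\|_j$ for the norm in $L^j(\nu)$. By (S5) and Hölder's inequality,

$$|\mathbb E_\nu\{G_\tau,v_X\}|=|\mathbb E_\nu[G_\tau Y]|\le\gamma^{1-1/j}\|Y\|_j.$$

A second use of (S5) gives $\mathbb E_\nu Y^j=(j-1)\mathbb E_\nu[Y^{j-2}\{Y,v_X\}]$. Hence

$$\|Y\|_j^2\le(j-1)\|\{Y,v_X\}\|_{j/2}.$$

The derivatives $\partial_rH$ have bounded moments, so (P2) gives $\|\partial_qY\|_j\lesssim g^n$. By (P3), $\sum_q\sup|\partial_qv_X|\lesssim g^n|X|$. It follows that $\|Y\|_j\lesssim g^n|X|^{1/2}$.

The function $B=\gamma+e^{-\ell^2/2}$ therefore obeys $|B'|\lesssim g^n|X|^{1/2}B^{1-1/j}$. Integrating and using (3),

$$B(0)^{1/j}\lesssim B(2t)^{1/j}+t\,g^n|X|^{1/2}\lesssim g^\eta.$$

Since $j$ is arbitrary, $\gamma(0)=O(g^\infty)$.

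We also need a crude moment bound. The entries of $e^{-ih\tau}$ are at most $\min(1,Ce^{E'\tau-\kappa|p-q|})$, so its row sums are at most $C(1+\tau)$. Duhamel's formula and (P2) give $|\tilde\psi_p(t)-(U^t\psi(0))_p|\le Ct^2$. Hence $\mathbb E|\tilde\psi_p(t)|^4\le Ct^8$.

Let $\psi^{hot}$ denote $\psi$ with all its other entries set to zero. Since $t\le g^{-n}$, the Cauchy-Schwarz inequality gives

$$\mathbb E\|\tilde\psi^{hot}(s)\|^2=N\,O(g^\infty)\qquad(0\le s\le t). \tag{S6}$$

## IV. Proof of Theorem 1

**Comparison of the two maps.** If $g|w|^2\le1$, then for every complex $z$,

$$\big|e^{-ig|z|^2}z-e^{-ig|w|^2}w\big|\le|z-w|+|w|\min\big(2,\,g\,\big||z|^2-|w|^2\big|\big)\le4|z-w|.$$

The last step follows by treating the cases $|z-w|\le|w|$ and $|z-w|>|w|$ separately.

For any $\psi$ and $\xi$, compare both $F\psi$ and $\tilde F\xi$ with $F(\xi-\xi^{hot})=\tilde F(\xi-\xi^{hot})$. The inequality above and (P4) give a fixed matrix $\Lambda$, with $\|\Lambda\|_\kappa\le C$, such that

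$$|(F\psi-\tilde F\xi)_p|\le\sum_q\Lambda_{pq}\big(|\psi_q-\xi_q|+|\xi_q^{hot}|\big). \tag{S7}$$

No bound on $\psi$ is needed. By iteration, $\delta=\psi(t)-\tilde\psi(t)$ satisfies

$$|\delta_p|\le C^t\sum_{s<t}\sum_qe^{-\kappa|p-q|}|\tilde\psi_q^{hot}(s)|.$$

Let $\mathcal B$ be the set of sites within distance $C't$ of a site that is hot in some $\tilde\psi(s)$ with $s<t$. For large $C'$, the factor $C^t$ is absorbed outside $\mathcal B$, and

$$\|\delta\,1_{\mathcal B^c}\|\le C\sum_{s<t}\|\tilde\psi^{hot}(s)\|.$$

By Section III, the expectations of $\|\delta\,1_{\mathcal B^c}\|^2$, of $|\mathcal B|$ and of $\|\tilde\psi(t)1_{\mathcal B}\|^2$ are all $N\,O(g^\infty)$. The two trajectories have the same mass, so

$$\|\psi(t)1_{\mathcal B}\|^2\le\|\tilde\psi(t)1_{\mathcal B}\|^2+2\sqrt M\,\|\delta\,1_{\mathcal B^c}\|.$$

Altogether,

$$\mathbb E\|\psi(t)-\tilde\psi(t)\|^2=N\,O(g^\infty). \tag{S8}$$

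**Entropy.** Let $\tilde\nu_\tau$ be the law of the auxiliary trajectory, with expectation $\mathbb E_\tau$. Conservation of volume and mass gives

$$S(\tau)\equiv S(\tilde\nu_\tau|\nu)=\beta(\mathbb E_\tau H-\mathbb E_\nu H).$$

This is constant while $H$ acts. While $v$ acts, $S'=\beta(\mathbb E_\tau-\mathbb E_\nu)\{H,v\}$, because $\mathbb E_\nu\{H,v\}=0$ by (S5).

By (P2), $\|\nabla\{H,v\}\|\lesssim g^n\|\psi\|$. Both laws have mean mass at most $CN$. With (S4),

$$S'\lesssim g^n\sqrt N\,d_2(\tilde\nu_\tau,\nu)\lesssim g^n\sqrt{NS}.$$

Since $S(0)=0$, both $S(2t)$ and $d_2(\tilde\nu_{2t},\nu)^2$ are $\lesssim Nt^2g^{2n}$.

Combining this with (S8) proves the first bound in (4). Since $\|\nabla H\|\le C\|\psi\|$, it also gives

$$\Delta E(t)=T\,S(2t)/N+O(g^\infty), \tag{S9}$$

and thus the upper bound in (5). The lower bound holds because $\beta N\Delta E(t)=S(\nu_t|\nu)\ge0$. Equation (6) follows from (4) by the Cauchy-Schwarz inequality. ∎

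To obtain (8), note that $|\{H,v\}|\lesssim g^nM$, and that (S7) gives $\|F\psi-\tilde F\psi\|\le C\|\psi^{hot}\|$. Hence

$$|H(F\psi)-H(\psi)|\lesssim g^nM+\sqrt M\,\|\psi^{hot}\|.$$

Sum this over the periods and use $|H-H_0|\lesssim gM$.

## V. Lower bound on the absorbed energy

Here $t$ is fixed and $m=n+1$. The symbols $\lesssim$ and $o(\cdot)$ refer to $g\to0$, uniformly in $N$, and may depend on $t$. The constants $c$ and $C$ do not. Define

$$A=\frac1n\sum_{j=1}^t\{H_0,V_n\}\circ U^{-j},\qquad\tilde A=A\circ\sigma.$$

The first and second derivatives of $\tilde A$ are $\lesssim1$ in the sense of (P2). We estimate the drift $\mathcal D=\mathbb E_{2t}\tilde A-\mathbb E_\nu\tilde A$ in two ways.

As in Section III, $\mathcal D$ is the integral of $\mathbb E_\nu\{\tilde A_\tau,v\}$ over the intervals in which $v$ acts. Suppose that $j$ intervals of $H$ remain. By (P2), the remaining evolution differs from $U^j$ by $\lesssim g$, both in each component and in the $\kappa$-norm of its Jacobian. Using (S3),

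$$\mathcal D=\frac{g^n}n\sum_{j=1}^t\mathbb E_\nu\{\tilde A\circ U^j,V_n\circ\sigma\}+o(Ng^n).$$

These brackets have gradients of norm $\lesssim\sqrt N$. By (4), replacing $\nu$ by $\nu_{RJ}$ changes their means by $o(N)$. Removing the cutoffs then costs $N\,O(g^\infty)$, by the Gaussian tails. Finally, (S5) and the invariance of $\nu_{RJ}$ under $U$ give

$$\mathcal D=\beta g^n\big[\mathbb E_{RJ}A^2+o(N)\big]. \tag{S10}$$

On the other hand, put $d=d_2(\tilde\nu_{2t},\nu)$, so that $d^2\lesssim Ng^{2n}$. Taylor's formula in an optimal coupling gives

$$\mathcal D\le\big(\mathbb E_\nu\|\nabla\tilde A\|^2\big)^{1/2}d+o(Ng^n).$$

The same replacements give $\mathbb E_\nu\|\nabla\tilde A\|^2=\mathbb E_{RJ}\|\nabla A\|^2+o(N)$. Since $A$ has degree $2m$, its Hermite expansion shows that $\mathbb E_{RJ}\|\nabla A\|^2\le C\,\mathbb E_{RJ}A^2$.

Suppose that $\mathbb E_{RJ}A^2\ge cNt$. Comparison with (S10) then gives $d^2\ge c'Ntg^{2n}$ for small $g$, and (9) follows from (S4) and (S9).

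It remains to prove this variance bound. For $W=0$, plane waves have quasi-energy $\varepsilon(\theta)=-K\cos\theta$. With the unitary Fourier transform,

$$V_n=N^{1-m}\sum\hat V(\theta,\theta')\prod_{i=1}^m\hat\psi(\theta_i)\overline{\hat\psi(\theta_i')}.$$

The sum runs over the lattice points of the torus $\mathbb T=\{\sum\theta_i=\sum\theta_i'\bmod2\pi\}$, of dimension $2m-1$. The symmetric symbol $\hat V$ is continuous and independent of $N$, since each operation in Section I acts on symbols by a formula independent of $N$. In particular, $\mathcal L$ multiplies them by $i\omega$, where

$$\omega=KD,\qquad D=\sum_i(\cos\theta_i-\cos\theta_i').$$

In $L^2(\nu_{RJ})$, a monomial with $2m$ distinct wave numbers is orthogonal to all the other monomials. Keeping only these terms,

$$\liminf_{N\to\infty}\frac{\mathbb E_{RJ}A^2}N\ge c\int_{\mathbb T}|\omega\hat V|^2\,\frac{\sin^2(\omega t/2)}{\sin^2(\omega/2)}.$$

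Suppose that some point of $\mathbb T$ satisfies

$$\omega=2\pi,\qquad\nabla\omega\ne0,\qquad\hat V\ne0. \tag{S11}$$

Near this point and for large $t$, the region $|\omega-2\pi|<1/t$ has volume at least $c/t$, and the integrand there is at least $ct^2$. The integral is then at least $ct$. Theorem 2 is thus reduced to (S11).

## VI. Non-vanishing of the Umklapp amplitude

**A recursion for the amplitude.** Take a point of $\mathbb T$ with $\omega=2\pi$. We work with formal series on the infinite chain, set $g=1$, and treat $\psi$ and $\bar\psi$ as independent.

Let $a_1,\dots,a_m,b_1,\dots,b_{m-1}$ be commuting variables whose squares vanish. Attach the wave $e^{i\theta_ip-i\varepsilon(\theta_i)t}$ to $a_i$, and the wave $e^{-i\theta_j'p+i\varepsilon(\theta_j')t}$ to $b_j$. A monomial $a^Ib^J$ then carries a wave number $\theta_{IJ}$ and a frequency $\varepsilon_{IJ}$, given by the corresponding signed sums. We seek a solution

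$$\psi=\sum_{|I|=|J|+1}f_{IJ}\,a^Ib^J,\qquad\bar\psi=\sum_{|J|=|I|+1}\tilde f_{IJ}\,a^Ib^J,$$

whose linear coefficients equal 1. The map (1) becomes

$$\begin{aligned}(e^{-i\Omega_{IJ}}-1)f_{IJ}&=\big[(e^{-i\psi\bar\psi}-1)\psi\big]_{IJ},&\Omega_{IJ}&=\varepsilon_{IJ}-\varepsilon(\theta_{IJ}),\\(e^{-i\tilde\Omega_{IJ}}-1)\tilde f_{IJ}&=\big[(e^{i\psi\bar\psi}-1)\bar\psi\big]_{IJ},&\tilde\Omega_{IJ}&=\varepsilon_{IJ}+\varepsilon(\theta_{IJ}).\end{aligned}\tag{S12}$$

The right-hand sides involve only lower monomials. The top monomial, which contains all the variables, has $\Omega=-2\pi$, so its left-hand side vanishes. Suppose that the prefactors of all the other nonlinear monomials are nonzero. Then (S12) determines their coefficients. Let $\mathcal A$ be the resulting right-hand side for the top monomial.

For $K<\pi/n$ we claim that

$$\mathcal A=-i(m!)^2\,\hat V/n. \tag{S13}$$

Indeed, the autonomous flow of $Z_\lambda$ at $\lambda=1$ has a solution of the same form. Its denominators are $\Omega_{IJ}$ and $\tilde\Omega_{IJ}$ themselves, and none vanishes, including the top one. By (S2), $F-\Gamma=UX_{V_n}/n$ up to higher degrees. This term has degree $2m-1$ and affects only the top monomial.

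The lower coefficients of this solution therefore solve (S12). The top coefficient of $F(\psi(0))-\psi(1)$ equals $e^{-i\varepsilon(\theta'_m)}\mathcal A$. It also equals $e^{-i\varepsilon(\theta'_m)}[X_{V_n}]_{top}/n$, where $[X_{V_n}]_{top}=-i\,m\,m!\,(m-1)!\,\hat V$. This proves (S13).

**Summing the diagrams.** Now impose $\omega=2\pi$ by setting $K=2\pi/D$. The recursion expresses $\mathcal A$ as a quotient of two holomorphic functions of $2m-1$ complex angles, on the connected set $D\ne0$. We show that neither function vanishes identically.

Take $\theta_i=\varphi-\pi/m$ and $\theta_i'=\varphi+\pi/m$ for all $i$, and put $y=\cot\varphi$. Then $K\sin\varphi=\pi/[m\sin(\pi/m)]$, and

$$\varepsilon(\varphi+x)=-\frac{\pi\,(y\cos x-\sin x)}{m\sin(\pi/m)}.$$

For monomials of degree $2k+1$ with $1\le k\le m-2$, it follows that $\Omega=-c_ky$ and $\tilde\Omega=c_ky$, up to real constants. Here

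$$c_k=\frac{\pi\,[\cos(\pi/m)-\cos((2k+1)\pi/m)]}{m\sin(\pi/m)}>0.$$

As $y\to-i\infty$, we have $e^{-i\Omega}\to\infty$ and $e^{-i\tilde\Omega}\to0$, so all lower prefactors are nonzero. By induction on the degree, (S12) reduces in this limit to

$$\psi=a,\qquad\bar\psi=b\,e^{-ia\bar\psi},\qquad\text{where } a=\sum_i a_i,\quad b=\sum_j b_j,$$

below the top monomial. Lagrange inversion gives $e^{-ia\bar\psi}=\sum_k(k+1)^{k-1}(-iab)^k/k!$. Since $a^mb^{m-1}$ is $m!(m-1)!$ times the top monomial,

$$\mathcal A\longrightarrow(-i)^{m-1}m^{m-2}\,m!\ne0.$$

Thus $\mathcal A$ is defined and nonzero almost everywhere on the real torus.

The function $D$ takes the values 0 and $2\pi/K_m$ on $\mathbb T$. For the latter, take $(\theta_i,\theta_i')=(0,\pi)$ if $m$ is even, and $(-\pi/2m,\ \pi+\pi/2m)$ if $m$ is odd. So the level set $D=2\pi/K$ is nonempty for every $K>K_m$. By Sard's theorem and the coarea formula, for almost every such $K$ this level set is regular and contains points where $\mathcal A$ is defined and nonzero. With (S13), this proves (S11) for almost every $K\in(K_m,\pi/n)$.

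**Six-wave collisions.** For $m=3$, the same family of points is real and gives every $K\in(K_3,\pi/2)$, with $0<y^2<11/16$. These points are regular, because $\sin\theta_i\ne\sin\theta_i'$.

The cubic monomials have $\Omega=-\pi-\pi y/\sqrt3$ and $\tilde\Omega=-\Omega\bmod2\pi$, so their prefactors are nonzero. Write $\psi=a(1+f_1ab+\dots)$ and $\bar\psi=b(1+\tilde f_1ab+\dots)$. Then (S12) gives

$$f_1=\tfrac12[\cot(\Omega/2)+i],\qquad \tilde f_1=\tfrac12[\cot(\Omega/2)-i].$$

Hence

$$\mathcal A=12\big[-i(2f_1+\tilde f_1)-\tfrac12\big]=-18i\,\tan\frac{\pi y}{2\sqrt3}\ne0.$$

This proves (S11) for every such $K$ and completes the proof of Theorem 2. ∎
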